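\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[top=4cm, bottom=3cm, left=3.3cm, right=3.3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newcommand{\matP}{\mathbb P}
\newcommand{\matE}{\mathbb E}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Gromov's random monsters have no loxodromics]{An elementary proof that Gromov's random monsters have no loxodromics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gruber, Sisto and Tessera that Gromov's random monsters have no non-elementary actions on hyperbolic spaces. It uses a union bound, the weak law of large numbers and the four-point inequality. It needs no assumption on girth or diameter, and it rules out loxodromic elements altogether.
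\end{abstract}

\maketitle

\section*{Introduction}

Gromov's random monsters \cite{Gro00,Gro03} are obtained by writing independent random words on the edges of a sequence of finite graphs, and declaring the label of every closed path to be a relation. Suitable expanders produce groups with no coarse embedding into Hilbert space \cite{Gro03,AD08}. Gruber, Sisto and Tessera \cite{GST20} proved that these groups almost surely have no non-elementary\footnote{As in \cite{GST20}, this means that there are two loxodromic elements with no common fixed point at infinity.} action on a geodesic hyperbolic space.

Their proof rests on two substantial results. One is the comparison, due to Naor and Silberman \cite{NS11}, between the random walk on a labeled graph and the random walk on the free group. The other is the theorem of Maher and Tiozzo \cite{MT18} that random walks make linear progress in non-elementary actions, together with their estimate on Gromov products.

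In this note we give a proof that needs neither result, and we prove no substitute for either. In place of a walk on the graph we use edge-disjoint cycles, whose labels are exactly independent and uniform. As for linear progress, we never have to decide whether it holds: positive drift is incompatible with hyperbolicity, and zero drift is incompatible with the existence of a loxodromic element. The argument therefore gives a stronger conclusion, namely Property (NL) of Balasubramanya, Fournier-Facio and Genevois \cite{BFG}.

Several of the ideas have earlier sources. From \cite{GST20} we keep the idea of following a bounded number of consecutive typical words through the hyperbolic space. That random relators at positive density meet any fixed large set of words goes back to Gromov \cite[Section 9.A]{Gro93}. Dahmani, Guirardel and Przytycki \cite{DGP11} proved Property (FA) for random groups by applying this simultaneously to all large languages defined by conditions on consecutive blocks, and our Claim below is a statement of the same kind. The closest use of their method that we know is by Kharlampovich and Vdovina \cite[Theorem 3]{KV26}, who study actions of density-model groups on hyperbolic spaces. They too distinguish between a chain of long blocks and a prescribed block followed by short ones. Their blocks have fixed length, and they obtain a displacement bound which grows with the length of the relators, so it does not exclude any fixed action. Here the blocks occupy a fixed fraction of a relator, which lets the law of large numbers control them.

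\subsection*{Statement of the theorem}
Let $F_k$ be the free group of rank $k\geq 2$, let $S$ consist of its free generators and their inverses, and let $S^j$ be the set of words of length $j$ in $S$. Let $\Omega=\bigsqcup_m\Omega_m$ be a disjoint union of finite graphs, where $\Omega_m$ has $|\Omega_m|$ vertices. We write $\mathcal A(\Omega,S^j)$ for the space of maps $\alpha$ from oriented edges to $S^j$ that satisfy $\alpha(e^{-1})=\alpha(e)^{-1}$. It carries the probability measure for which labels are uniform, and independent on distinct unoriented edges. The group $G_\alpha$ is $F_k$ modulo the normal closure of the labels of closed paths.

\begin{thm}\label{thm:main}
Suppose that all vertices of $\Omega$ have degree at least $3$ and that $|\Omega_m|\to\infty$. For every $j\geq1$ and almost every $\alpha\in\mathcal A(\Omega,S^j)$, no isometric action of $G_\alpha$ on a Gromov hyperbolic space has a loxodromic element.

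In particular, $G_\alpha$ has no non-elementary action on a geodesic Gromov hyperbolic space.
\end{thm}

\begin{remark}
The last sentence is \cite[Theorem 1]{GST20}, where it is also assumed that the degrees and the ratios of diameter to girth are bounded. The conclusion is inherited by quotients, so it holds as well for monsters built from a hyperbolic group instead of $F_k$. It also implies that every quasimorphism on $G_\alpha$ is bounded, see \cite[Section 2]{BFG}.
\end{remark}

\subsection*{Outline of proof}
The short cycles of $\Omega_m$ supply exponentially many independent random relators. Cut each relator into a prefix $v$ and a fixed large number $K$ of blocks $u_1,\dots,u_K$ of length $n$. There are so many relators that we can prescribe $v$ and also keep every $u_iu_{i+1}$ out of any small set of words. A union bound over all small sets allows us to choose this set after seeing the action.

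Given an action with drift $\ell$, we can thus arrange that each block moves the basepoint by about $\ell n$, and each pair of consecutive blocks by about $2\ell n$. If $\ell>0$, such a chain cannot turn back in a hyperbolic space. But it does turn back when $v$ is nearly trivial, so $\ell=0$. Then every $v$ moves the basepoint by $o(n)$, which is false for powers of a loxodromic element.

\section{Notation and background}\label{sec:notation}

Fix $j$. We treat $A=S^j$ as an alphabet with $q=|A|$ letters, and write $A^n$ for the set of all words of $n$ letters.\footnote{Words need not be reduced. Nothing changes if one takes $A$ to be the image of $S^j$ in $F_k$.} A metric space $(X,d)$ is Gromov hyperbolic if, for some $\delta\geq0$ and all $x,y,z,z'\in X$,
\begin{equation}\label{eq:four}
d(x,y)+d(z,z')\leq\max\{d(x,z)+d(y,z'),\ d(x,z')+d(y,z)\}+2\delta .
\end{equation}
For geodesic spaces this is equivalent to having uniformly slim triangles \cite[Proposition III.H.1.22]{BH99}.

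Suppose that a quotient $G$ of $F_k$ acts by isometries on a metric space $X$ with basepoint $x_0$. For an element of $G$, or a word representing one, put $\|g\|=d(x_0,gx_0)$. Then $\|gh\|\leq\|g\|+\|h\|$ and $\|g^{-1}\|=\|g\|$. Set $D=\max_{a\in A}\|a\|$. The element $g$ is \emph{loxodromic} if $\inf_{s\geq1}\|g^s\|/s>0$, that is, if $s\mapsto g^sx_0$ is a quasi-isometric embedding of $\mathbb Z$.

We need two standard facts, and we include their proofs. The first is an easy case of Kingman's theorem \cite{Kin68}. The number $\ell$ in it is called the \emph{drift} of the action.

\begin{lem}\label{lem:drift}
Fix an action as above, and let $w_n$ be uniformly distributed in $A^n$. Then $\|w_n\|/n$ converges in probability to a constant $\ell\geq0$.
\end{lem}

\begin{proof}
Let $\ell=\inf_{t\geq1}\matE\|w_t\|/t$ and $Z_n=\|w_n\|/n-\ell$. Given $\epsilon>0$, choose $t$ with $\matE\|w_t\|/t<\ell+\epsilon$. Cutting $w_n$ into pieces of length $t$ bounds $\|w_n\|$ by $tD$ plus a sum of $\lfloor n/t\rfloor$ independent copies of $\|w_t\|$. So $\matP(Z_n>\epsilon)\to0$ by the weak law of large numbers. As $\epsilon$ is arbitrary and $Z_n\leq D$, the positive part satisfies $\matE Z_n^+\to0$. Finally $\matE Z_n\geq0$, so $\matE|Z_n|\leq2\,\matE Z_n^+\to0$.
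\end{proof}

The second is a cycle-packing estimate in the spirit of Erd\H os and P\'osa \cite{EP62}, proved by the usual ball-growing argument (compare \cite{Awe85}). Loops and multiple edges are allowed.

\begin{lem}\label{lem:cycles}
Let $\Lambda$ be a finite graph with $N\geq1$ vertices, all of degree at least $3$, and let $r$ be the least integer with $(5/4)^r>N$. Then $\Lambda$ contains a family of edge-disjoint cycles, each of length at most $2r$, of total length at least $N/4$.
\end{lem}

\begin{proof}
Take a maximal family of edge-disjoint cycles of length at most $2r$, and delete their edges. Since $\Lambda$ has at least $3N/2$ edges, it suffices to show that at most $5N/4$ remain.

In the remaining graph, let $V_i$ be the set of vertices within distance $i$ of some chosen vertex. Since $|V_r|\leq N<(5/4)^r$, there is $i<r$ with $|V_{i+1}|\leq\frac54|V_i|$. Every edge meeting $V_i$ belongs to a fixed shortest-path tree spanning $V_{i+1}$, for otherwise it would close a cycle of length at most $2i+2\leq2r$. Hence deleting $V_i$ removes at most $\frac54|V_i|$ edges. Repeating this until no vertex is left proves the bound.
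\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $K=\lceil40\log q\rceil$, so that $K\geq2$. All we need to know about the random labeling is the following.

\begin{claim*}
For almost every $\alpha$, there are integers $p\geq n$, with $n$ arbitrarily large, that have the following property.
\begin{itemize}
\item[$(*)$] For every $v\in A^p$ and every $B\subseteq A^{2n}$ with $|B|\leq q^{2n}/(2K)$, there are $u_1,\dots,u_K\in A^n$ such that $vu_1\cdots u_K=1$ in $G_\alpha$ and $u_iu_{i+1}\notin B$ for $1\leq i<K$.
\end{itemize}
\end{claim*}

We first deduce the theorem. Fix $\alpha$ as in the Claim, and an action of $G_\alpha$ on a space $X$ satisfying \eqref{eq:four}. Let $\ell$ be its drift. Given $\epsilon>0$, let $B$ be the set of words $uu'$, with $u,u'\in A^n$, for which one of the three numbers $\|u\|$, $\|u'\|$, $\frac12\|uu'\|$ differs from $\ell n$ by more than $\epsilon n$. By Lemma~\ref{lem:drift}, $|B|\leq q^{2n}/(2K)$ for all large $n$. So there are $p\geq n$, with $n$ arbitrarily large, such that every $v\in A^p$ satisfies a relation $vu_1\cdots u_K=1$ with
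\begin{equation}\label{eq:typical}
\bigl|\|u_i\|-\ell n\bigr|\leq\epsilon n\quad(1\leq i\leq K),
\qquad
\|u_iu_{i+1}\|\geq2(\ell-\epsilon)n\quad(1\leq i<K).
\end{equation}
We apply this to two choices of $v$.

\medskip
\noindent\emph{The drift is zero.}
Suppose that $\ell>0$, and take $\epsilon=\ell/4$. Pick $a\in A$ and let $v$ consist of the first $p$ letters of $aa^{-1}aa^{-1}\cdots$. Put $x_i=u_1\cdots u_ix_0$. For large $n$ we have
$$d(x_0,x_K)=\|v\|\leq D<\|u_1\|=d(x_0,x_1),$$
so $d(x_0,x_i)$ attains its maximum at some $i$ with $0<i<K$. As in Delzant's criterion for broken geodesics \cite{Del96}, apply \eqref{eq:four} to $x_0,x_i,x_{i-1},x_{i+1}$:
$$d(x_0,x_i)+\|u_iu_{i+1}\|\leq\max\bigl\{d(x_0,x_{i-1})+\|u_{i+1}\|,\ d(x_0,x_{i+1})+\|u_i\|\bigr\}+2\delta .$$
By the choice of $i$, this gives $\|u_iu_{i+1}\|\leq\max\{\|u_i\|,\|u_{i+1}\|\}+2\delta$. By \eqref{eq:typical} we get $\frac32\ell n\leq\frac54\ell n+2\delta$, which is false for large $n$. Hence $\ell=0$.

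\medskip
\noindent\emph{No element is loxodromic.}
Let $g\in G_\alpha$ be represented by a word of length $t\geq1$ in $S$. Then $g^j$ is represented by a word $c\in A^t$. Take any $\epsilon>0$, let $v$ consist of the first $p$ letters of $ccc\cdots$, and put $s=\lfloor p/t\rfloor$. Since $\ell=0$, the relation and \eqref{eq:typical} give
$$\|g^{js}\|-tD\leq\|v\|\leq\|u_1\|+\dots+\|u_K\|\leq K\epsilon n\leq K\epsilon t(s+1).$$
Here $s$ can be made arbitrarily large, so $\inf_{s\geq1}\|g^s\|/s\leq K\epsilon t/j$. As $\epsilon$ is arbitrary, $g$ is not loxodromic.

\medskip
\noindent\emph{Proof of the Claim.}
Apply Lemma~\ref{lem:cycles} to $\Omega_m$, with $N=|\Omega_m|$. For some $h\leq2r$, the cycles of length $h$ in the family have total length at least $N/(8r)$. Give each of them a starting point and an orientation, and divide them into batches of $\lfloor2r/h\rfloor$, discarding an incomplete batch. Concatenating the labels within each batch gives $M$ words of a common length $L=h\lfloor2r/h\rfloor\in[r,2r]$, all trivial in $G_\alpha$. Our choices do not depend on $\alpha$ and no edge is used twice, so these words are independent and uniform in $A^L$. Since $N\geq(5/4)^{r-1}$ and $5/4>e^{1/5}$, for large $m$ we have
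$$M\geq\bigl\lfloor N/(16r^2)\bigr\rfloor\geq e^{r/5}\geq e^{L/10}.$$

Set $n=\lfloor L/(K+1)\rfloor$ and $p=L-Kn$. Then $n\leq p\leq n+K$, and $n\to\infty$ as $m\to\infty$. By the choice of $K$ we have $M\geq e^{Kn/10}\geq q^{4n}$.

Fix $v$ and $B$ as in $(*)$, and cut a uniform word in $A^L$ into a prefix of length $p$ and blocks $u_1,\dots,u_K$ of length $n$. The prefix equals $v$ with probability $q^{-p}$. Independently of this, all $u_iu_{i+1}$ avoid $B$ with probability at least $1-(K-1)/(2K)\geq1/2$. So the probability that none of our $M$ words has both properties is at most
$$\bigl(1-\tfrac12q^{-p}\bigr)^M\leq\exp\bigl(-\tfrac12q^{3n-K}\bigr).$$
There are at most $q^{n+K}2^{q^{2n}}$ pairs $(v,B)$. Hence our $M$ words witness $(*)$ outside an event $E_m$ with
$$\matP(E_m)\leq q^{n+K}\,2^{q^{2n}}\exp\bigl(-\tfrac12q^{3n-K}\bigr)\longrightarrow0\qquad(m\to\infty).$$
In particular $\matP\bigl(\bigcap_{m\geq m_0}E_m\bigr)=0$ for every $m_0$. So, almost surely, $(*)$ holds for infinitely many $m$. This proves the Claim and the theorem.\qed

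\end{document}
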